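\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\tb}{t_{\mathbf{b}}}
\newcommand{\xb}{x_{\mathbf{b}}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kn}{\mathrm{K}_{\mathrm{n}}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\Tc}{T_{\mathrm{col}}}
\newcommand{\Tw}{T_{\mathrm{wall}}}

\begin{document}
\title{The Steady Boltzmann Equation with a Non-Isothermal Wall:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heat conduction in a rarefied gas is described by the steady problem
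\begin{align}
v\cdot\nabla_xF&=\frac1{\Kn}Q(F,F), && (x,v)\in\Omega\times\R^3,\label{boltzmann}\\
F(x,v)&=\mu_\theta\int_{n(x)\cdot u>0}F(x,u)\,(n(x)\cdot u)\,du,
 && x\in\partial\Omega,\ n(x)\cdot v<0,\label{diffuse}
\end{align}
where $\mu_\theta=\frac1{2\pi\theta^2}e^{-|v|^2/2\theta}$ and $\theta(x)$ is the
temperature of the wall. For nearly constant $\theta$ and a general bounded domain,
Esposito, Guo, Kim and Marra proved that there is a unique solution of given mass near
equilibrium, that it is non-negative and continuous off the grazing trajectories, and that
it can be discontinuous if $\Omega$ is not convex. We give a short proof of this theorem in
a weighted supremum norm. It needs no coercivity estimate for the hydrodynamic fields, no
stochastic cycles, no approximating problems and no time-dependent theory, and it applies
to $C^1$ domains. The same lemmas give the expansion of the solution in the temperature
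variation and its exponential stability.
\end{abstract}

\tableofcontents

\section{Introduction and notation}

A gas enclosed by a wall of uniform temperature has a Maxwellian steady state. When the
temperature varies along the wall, heat flows through the gas and the steady state is no
longer explicit, so that even its existence needs a proof. For convex domains, solutions
near equilibrium go back to Guiraud \cite{Gui}. General domains were treated by Esposito,
Guo, Kim and Marra \cite{EGKM}. Our purpose is to prove their main theorem in a simpler way.

The proof in \cite{EGKM} follows the $L^2$--$L^\infty$ method of Guo \cite{Guo}. The
hydrodynamic part of the solution is bounded in $L^2$ with test functions built from
elliptic problems. That bound is raised to $L^\infty$ along trajectories with many
reflections, and both bounds are carried through several layers of approximation.
Non-negativity is obtained last, from dynamical stability. The later work known to us on
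non-convex domains keeps the $L^2$--$L^\infty$ structure; see \cite{DHWZ} for soft
potentials and \cite{Med} for Maxwell boundary conditions. Chang and Zhong \cite{CZ} have
recently replaced the repeated reflections by a contraction estimate for the wall flux,
valid in $C^1$ domains. Their construction of steady flows in a channel still uses the
hydrodynamic estimates, a penalization and the dynamical proof of non-negativity.

A second line of work relies on the Fredholm alternative for an operator with a compact
power. It was used by Cercignani and Palczewski \cite{CP} in a slab, and by Chen, Hsia and
Kawagoe \cite{CHK} for prescribed incoming data in convex domains of positive curvature,
where compactness is deduced from H\"older estimates. This is the line we follow. In a
non-convex domain the solutions have jumps, so we obtain compactness from measure theory,
without estimating any modulus of continuity.

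\medskip
Let $\Omega\subset\R^d$, $d=1,2,3$, be a bounded connected open set of class $C^1$, with
outer normal $n(x)$. Write $v=(\bar v,\hat v)\in\R^d\times\R^{3-d}$; only $\bar v$ enters
$v\cdot\nabla_x$ and $n\cdot v$. The collision operator is $Q(F,G)=Q_+(F,G)-\nu[F]\,G$, with
\[
Q_+(F,G)=\iint_{\R^3\times\mathbf S^2}B\,F(v_*')G(v')\,d\omega\,dv_*,\qquad
\nu[F]=\iint_{\R^3\times\mathbf S^2}B\,F(v_*)\,d\omega\,dv_* ,
\]
where $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v_*'=v_*+[(v-v_*)\cdot\omega]\omega$. As in
\cite{EGKM}, $B$ is a non-trivial hard cutoff kernel:
\[
B=|v-v_*|^\kappa\,q_0\Big(\omega\cdot\frac{v-v_*}{|v-v_*|}\Big),\qquad
0\le\kappa\le1,\qquad 0\le q_0(s)\le C|s| .
\]
We normalize the reference temperature to $1$ and take $\theta=1+\delta\vartheta$, with
$\vartheta$ a Borel function on $\partial\Omega$ and $|\vartheta|\le1$. We put
$\mu=\frac1{2\pi}e^{-|v|^2/2}$.

The set $\gamma=\partial\Omega\times\R^3$ is divided into $\gamma_+$, $\gamma_-$ and
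$\gamma_0$ according as $n\cdot v$ is positive, negative or zero, and
$d\gamma=|n\cdot v|\,dS\,dv$. For $(x,v)\in\Ob\times\R^3$ let
\[
\tb(x,v)=\inf\{s>0:\ x-s\bar v\notin\Omega\}\in[0,\infty],\qquad \xb=x-\tb\bar v .
\]
The singular grazing set $\gamma_0^{\mathbf S}$ consists of the $(x,v)\in\gamma_0$ from
which the line can be followed in both directions, that is, $x+s\bar v\in\Ob$ for all
small $|s|$. The discontinuity set is
\[
\DD=\gamma_0\cup\{(x,v):\ \tb<\infty,\ (\xb,v)\in\gamma_0^{\mathbf S}\}.
\]
With $\jv=\sqrt{1+|v|^2}$, our weight and norm are
\[
W(v)=\jv^{-\beta}e^{-(\frac14+\zeta)|v|^2},\qquad
\|f\|_{\beta,\zeta}=\sup_{\Ob\times\R^3}\frac{|f(x,v)|}{W(v)} .
\]
We do not factor $\sqrt\mu$ out of the perturbation. Thus $\|\sqrt\mu\,g\|_{\beta,\zeta}$ is
equivalent to the sum of the bulk and boundary suprema of $\jv^\beta e^{\zeta|v|^2}|g|$,
which is the norm of \cite{EGKM}. Solutions are understood in the usual form integrated
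along characteristics, written out in \eqref{mild} and \eqref{dmild}. We write
$a\lesssim b$ for $a\le Cb$, where $C$ may depend on $\Omega,B,\Kn,M$ and the weight, but
not on $\delta$ or $\vartheta$.

\begin{theorem}\label{main1}
Fix $\Kn>0$, $M>0$ and $0<\zeta_0<\frac14$. There are $\delta_0,\eps_0>0$ such that the
following holds for $0<\delta<\delta_0$.
\begin{enumerate}
\item[(a)] Problem \eqref{boltzmann}, \eqref{diffuse} has a solution $F_s\ge0$ with
$\iint(F_s-M\mu)\,dx\,dv=0$ and
\[
\|F_s-M\mu\|_{\beta,\zeta}\lesssim\delta\qquad
\text{for all }\beta\ge0,\ 0\le\zeta<\zeta_0 .
\]
\item[(b)] Every solution $G$ of the same mass with $\|G-M\mu\|_{4,0}\le\eps_0$ equals $F_s$.
\item[(c)] If $\vartheta$ is continuous, $F_s$ is continuous at every point outside $\DD$.
For convex $\Omega$ one has $\DD=\gamma_0$.
\item[(d)] If $\Omega$ is not convex, there is an affine function $\vartheta$, independent
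of $\delta$ and with $|\vartheta|\le1$ on $\partial\Omega$, for which $F_s$ is discontinuous
at a point of $\Omega\times\R^3$. No change on a null set removes the discontinuity.
\end{enumerate}
\end{theorem}

\begin{remark}
This is Theorem 1.1 of \cite{EGKM}. Two points of the statement given there need comment.

First, the range of $\zeta$ is printed as $\zeta<\frac1{4+2\delta}$, which cannot hold. For
$\vartheta\equiv1$ the solution is $M\sqrt{1+\delta}\,\mu_{1+\delta}$, and its norm is
infinite as soon as $\zeta>\frac{1-\delta}{4+4\delta}$. In Theorem \ref{main1} every
$\zeta<\frac14$ is allowed once $\delta$ is small enough.

Second, we fix $M$ before $\delta_0$. The proof in \cite{EGKM} does the same, by normalizing
$M=\Kn=1$. Changing $M$ amounts to changing $\Kn$, and no uniformity in the Knudsen number
is claimed.
\end{remark}

The two companion results of \cite{EGKM} follow from the same lemmas. Neither is used in
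the proof of Theorem \ref{main1}.

\begin{theorem}\label{main2}
Let $\beta>2$ and $0\le\zeta<\frac14$. For small $\delta$,
$F_s=M\mu+\sum_{k\ge1}\delta^kf_k$, where the $f_k$ do not depend on $\delta$ and
$\|f_k\|_{\beta,\zeta}\le C^k$. The coefficient $f_1$ solves the linearized problem, given
for $M=\Kn=1$ in \eqref{f1}.
\end{theorem}

\begin{theorem}\label{main3}
Let $\beta>2$ and $0\le\zeta<\frac14$. There are $\lambda,\eps_1>0$ such that the following
holds for small $\delta$. If $F_0\ge0$ has the mass of $F_s$ and
$\|F_0-F_s\|_{\beta,\zeta}\le\eps_1$, then the equation
$\partial_tF+v\cdot\nabla_xF=\Kn^{-1}Q(F,F)$, with \eqref{diffuse} and initial value $F_0$,
has a global solution $F\ge0$ satisfying
\[
\|F(t)-F_s\|_{\beta,\zeta}\lesssim e^{-\lambda t}\|F_0-F_s\|_{\beta,\zeta}.
\]
It is unique among the solutions that stay close to $F_s$ in this norm. If $\Omega$ is
convex, $\vartheta$ is continuous, and $F_0$ satisfies \eqref{diffuse} and is continuous
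off $\gamma_0$, then $F$ is continuous off $\gamma_0$.
\end{theorem}

Replacing $F$ by $F/M$ and $B$ by $MB/\Kn$, we assume from now on that $M=\Kn=1$.

\medskip
The linearized problem has the form $f=Tf+h$, where $T$ follows a particle back to its last
collision or reflection. The proof of Theorem \ref{main1} rests on four observations.

\emph{Compactness.} The operator $T^3$ turns bounded almost everywhere convergence into
uniform convergence. This property alone makes $T^6$ compact.

\emph{Kernel.} If $f=Tf$, the $H$ theorem makes $f/\mu$ a polynomial in $v$, and the wall
makes it bounded. So it is constant. With the Fredholm alternative, this replaces the $L^2$
estimates and the approximation schemes.

\emph{Sign.} The negative part of $F_s$ can only live at large velocities, where the gain
term is a strict contraction. So it vanishes.

\emph{Discontinuity.} Since $F_s\ge0$, fast particles coming from a warm part of the wall
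outnumber those emitted by a colder part. The two populations meet along a tangent ray.

Several ingredients are borrowed. Trading a velocity integral for a space integral is due
to Vidav \cite{Vi} and is central in \cite{Guo}. The passage from $T^3$ to $T^6$ is the
argument behind the Dunford--Pettis theorem on products of weakly compact operators
\cite{DP}. Weak compactness for diffuse walls in $C^1$ domains was established, for free
transport in $L^1$, by Lods, Mokhtar-Kharroubi and Rudnicki \cite{LMR}. The collision
estimates are versions of those of Carleman and Grad. Continuity of the gain term and the
role of $\DD$ are due to Kim \cite{Kim}. Non-negativity has been proved by estimating the
negative part in other settings; see \cite{LZ} for the Cauchy problem and \cite{AN} for a
steady flow at small Knudsen number. We prove below everything we need from these sources.
The price of the simplification is that our constants are not explicit, whereas the
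coercivity estimate of \cite{EGKM} is constructive.

\medskip
Section 2 contains the elementary facts on collisions and free flights. Section 3 solves
the linear problem. Theorems \ref{main1} and \ref{main2} are proved in Section 4, and
Theorem \ref{main3} in Section 5.

\section{Background}

Fix $\beta>2$ and $0\le\zeta<\frac14$, and write $\|\cdot\|=\|\cdot\|_{\beta,\zeta}$. Then
$\jv^k\mu\lesssim W$ for each $k$, and $\int\jv W^2\mu^{-1}dv<\infty$. Let $X$ be the Banach
space of Borel functions, defined at every point of $\Ob\times\R^3$, with $\|f\|<\infty$.
We use two closed subspaces: $X_0$, defined by $\iint f\,dx\,dv=0$, and $X_c$, the
functions continuous at each point outside $\DD$. Let $m$ be the measure equal to $dx\,dv$
on $\Omega\times\R^3$ and to $dS\,dv$ on $\gamma$. Set
\[
Pf(x)=\int_{n(x)\cdot v>0}f\,(n(x)\cdot v)\,dv,\qquad
\rho[f](x)=\int_{\R^3}\jv|f(x,v)|\,dv .
\]
Then $|Pf|\le\rho[f]\lesssim\|f\|$ and $P\mu_\theta=P\mu=1$. Finally let
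\[
\nu=\nu[\mu],\qquad Kf=Q_+(\mu,f)+Q_+(f,\mu)-\nu[f]\mu,\qquad L=\nu-K .
\]

We take the following textbook facts on the collision operator as known \cite{CIP}. One has
$Q(\mu,\mu)=0$, $\int Q(f,g)\,dv=0$ and $\nu_0\jv^\kappa\le\nu\lesssim\jv^\kappa$ with
$\nu_0>0$. Moreover, if $\int\nu f^2\mu^{-1}dv<\infty$, the linearized $H$ theorem holds:
\begin{equation}\label{H}
\int\frac{fLf}{\mu}\,dv\ge0,\quad\text{and equality implies }
f=(a+b\cdot v+c|v|^2)\mu\ \text{ and }\ Lf=0\ \text{ a.e.}
\end{equation}

\begin{lemma}\label{gain}
For every $v\in\R^3$ and every Borel function $g\ge0$,
\begin{align}
Q_+(W,W)(v)&\lesssim\jv^{-1}W(v),\label{tail}\\
Q_+(W,g)(v)+Q_+(g,W)(v)&\lesssim\int_{\R^3}|u-v|^{\kappa-2}g(u)\,du.\label{carleman}
\end{align}
\end{lemma}

\begin{proof}
The integrands are non-negative, so we may take $q_0(s)=|s|$. Write
$v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$ with $\sigma\in\mathbf S^2$. Then
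$B\,d\omega$ becomes $\frac12|v-v_*|^\kappa d\sigma$, and $\sigma\mapsto-\sigma$ shows that
$Q_+$ is symmetric.

Let $E=|v|^2+|v_*|^2=|v'|^2+|v_*'|^2$. The quantity $t=|v'|^2$ is an affine function of
$\sigma$, so it is uniformly distributed on a subinterval of $[0,E]$ centered at $E/2$. The
function $[(1+t)(1+E-t)]^{-\beta/2}$ increases with $|t-E/2|$. Its mean on that subinterval
is therefore at most its mean on $[0,E]$, which is at most
\[
(1+E/2)^{-\beta/2}\,\frac2E\int_0^{E/2}(1+t)^{-\beta/2}dt
\lesssim(1+E)^{-\beta/2-1}\le\jv^{-\beta-2}.
\]
Hence $Q_+(W,W)\lesssim\jv^{-2}W\int|v-v_*|^\kappa e^{-|v_*|^2/4}dv_*$, which gives
\eqref{tail}.

For \eqref{carleman}, write $v_*=v+r\omega+z$ with $r\in\R$ and $z\perp\omega$. Then
$v'=v+r\omega$, $v_*'=v+z$ and $B=|v-v_*|^{\kappa-1}|r|\le|r|^\kappa$. The integrals of $W$
over planes are bounded. So
$Q_+(W,g)\lesssim\iint|r|^\kappa g(v+r\omega)\,dr\,d\omega
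=2\int|u-v|^{\kappa-2}g(u)\,du$.
\end{proof}

For $f,g\in X$ and $\eps>0$ we deduce
\begin{gather}
|Kf|\lesssim\jv^{-1}W\|f\|,\qquad |\nu[f]|\lesssim\nu\|f\|,\qquad
|Q(f,g)|\lesssim\nu W\|f\|\,\|g\|,\label{bounds}\\
|Kf(x,v)|\le W(v)\big\{\eps\|f\|+C_\eps\,\rho[f](x)\big\}.\label{Keps}
\end{gather}
Indeed \eqref{bounds} follows from \eqref{tail}, and it gives \eqref{Keps} for
$|v|\ge C/\eps$. For the remaining $v$, the weight $W$ is bounded below and
$|\nu[f]|\lesssim\jv\rho[f]$. In \eqref{carleman} with $g=|f|$, the ball $|u-v|<r$
contributes $O(r^{1+\kappa})\|f\|$ and its complement at most $r^{\kappa-2}\rho[f]$. It
remains to take $r$ small.

The next lemma is all the geometry needed for existence and uniqueness.

\begin{lemma}\label{flight}
Uniformly in $x\in\Ob$, for every Borel function $\phi\ge0$,
\begin{align}
\int_{\R^3}\jv W\int_0^{\tb}\phi(s,x-s\bar v)\,ds\,dv
&\lesssim\int_0^\infty\!\!\int_\Omega s^{-d}\phi(s,y)\,dy\,ds,\label{bulk}\\
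\int_{0<\tb<\infty}\jv W\,\phi(\tb,\xb)\,dv
&\lesssim\int_0^\infty\!\!\int_{\partial\Omega}s^{-d}\phi(s,y)\,dS(y)\,ds.\label{wall}
\end{align}
Moreover, short flights carry little flux:
\begin{equation}\label{short}
\eta(\eps):=\sup_{x\in\partial\Omega}P\big(\mu\mathbf 1_{\{\tb<\eps\}}\big)(x)
\longrightarrow0\qquad\text{as }\eps\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Substitute $\bar v=(x-y)/s$. For fixed $s$ and $y\in\Omega$ the Jacobian is $s^{-d}$. As a
map of $(s,y)\in(0,\infty)\times\partial\Omega$ it has Jacobian $s^{-d}|n(y)\cdot\bar v|$.
Since $\int\jv^2W\,d\hat v$ is bounded, \eqref{bulk} and \eqref{wall} follow from the area
formula.

Let $\varpi(r)$ be the supremum of $|n(x)\cdot(x-y)|/|x-y|$ over $x,y\in\partial\Omega$ with
$0<|x-y|\le r$, or $0$ if there is no such pair. Then $\varpi\le1$, and $\varpi(r)\to0$ as
$r\to0$ because $\partial\Omega$ is compact and $C^1$. If $(x,v)\in\gamma_+$ and
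$\tb<\eps$, the choice $y=\xb$ gives $n(x)\cdot v\le|v|\varpi(\eps|v|)$. So
$\eta(\eps)\le\int\mu|v|\varpi(\eps|v|)\,dv\to0$.
\end{proof}

The solution of $v\cdot\nabla_xf+\nu f=g$, $f|_{\gamma_-}=r$, is $f=Sg+Jr$, where
\[
Sg(x,v)=\int_0^{\tb}e^{-\nu s}g(x-s\bar v,v)\,ds,\qquad Jr(x,v)=e^{-\nu\tb}r(\xb,v),
\]
and $Jr=0$ if $\tb=\infty$. Here $r$ is given on all of $\gamma$. Clearly
\begin{equation}\label{SJ}
\|Sg\|\le\sup\frac{|g|}{\nu W},\qquad\|Jr\|\le\sup_\gamma\frac{|r|}W .
\end{equation}
Such an $f$ is absolutely continuous along each chord of $\Omega$ with direction $\bar v$.
For fixed $\bar v\ne0$, almost every line in that direction is transversal to
$\partial\Omega$, by Sard's theorem. Integrating chord by chord shows that $S$ and $J$
preserve equality $m$-a.e. It also gives Green's formula
\begin{equation}\label{green}
\iint_{\Omega\times\R^3}v\cdot\nabla_xu\,dx\,dv
=\int_{\gamma_+}u\,d\gamma-\int_{\gamma_-}u\,d\gamma
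\end{equation}
whenever $u$ is absolutely continuous on almost every closed chord and the three integrals
converge absolutely.

The last two lemmas of this section serve only for the statements on continuity.

\begin{lemma}\label{exit}
The function $\tb:\Ob\times\R^3\to[0,\infty]$ is lower semicontinuous off $\gamma_0$ and
continuous off $\DD$. For every $x\in\Ob$ the set $\{v:(x,v)\in\DD\}$ is null. If $\Omega$
is convex, $\DD=\gamma_0$.
\end{lemma}

\begin{proof}
A compact segment in $\Omega$ stays in $\Omega$ when slightly moved. This gives lower
semicontinuity for $x\in\Omega$. It does so on $\gamma_+$ too, since by transversality all
nearby backward rays stay in $\Omega$ for a common initial time. On $\gamma_-$ we have
$\tb=0$. If $(x,v)\notin\DD$ and $\tb<\infty$, then by the definition of
$\gamma_0^{\mathbf S}$ there are $s>\tb$, arbitrarily close to $\tb$, with
$x-s\bar v\notin\Ob$. This condition is open in $(x,v)$, which gives upper semicontinuity.

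If $(x,v)\in\DD\setminus\gamma_0$, then $0<\tb<\infty$ and $n(\xb)\cdot v=0$. So $\bar v$ is
a critical value of the map $(s,y)\mapsto(x-y)/s$ on $(0,\infty)\times\partial\Omega$, and
these values form a null set. In a convex domain the case does not occur, because a tangent
line does not meet $\Omega$.
\end{proof}

\begin{lemma}\label{cont}
\emph{(i)} If $f,g\in X_c$, then $Q_+(f,g)$ and $\nu[f]$ are continuous on all of
$\Ob\times\R^3$, and $Pf$ is continuous on $\partial\Omega$.

\emph{(ii)} If $|g|\lesssim\nu W$, $|r|\lesssim W$, $g$ is continuous off $\DD$ and $r$ is
continuous, then $Sg,Jr\in X_c$.
\end{lemma}

\begin{proof}
(i) Let $(x_j,v_j)\to(x,v)$, put $f_j(u)=f(x_j,u+v_j-v)$, and define $g_j$ likewise. By
Lemma \ref{exit}, $f_j\to f(x,\cdot)$ and $g_j\to g(x,\cdot)$ outside a null set $Z$. By
\eqref{carleman} applied to $\mathbf 1_Z$, both $v'$ and $v_*'$ avoid $Z$ for
$B\,d\omega\,dv_*$-almost every $(v_*,\omega)$. Also
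$|f_j(v_*')g_j(v')|\lesssim e^{-|v_*|^2/8}$. Translation invariance and dominated
convergence give
\[
Q_+(f,g)(x_j,v_j)=Q_+(f_j,g_j)(v)\longrightarrow Q_+(f,g)(x,v).
\]
For $\nu[f]$ and $Pf$, dominated convergence applies directly.

(ii) If $(x,v)\notin\DD$, then $\tb$ is continuous at $(x,v)$, and
$(x-s\bar v,v)\notin\DD$ for $0<s<\tb$. Use dominated convergence again.
\end{proof}

\section{$L^\infty$ Estimate by Compactness}

The linear problem
\[
v\cdot\nabla_xf+Lf=g,\qquad f|_{\gamma_-}=\mu Pf+r,
\]
has the integrated form $f=Tf+Sg+Jr$, where
\[
T=\Tc+\Tw,\qquad \Tc f=SKf,\qquad \Tw f=J(\mu Pf).
\]
By \eqref{bounds} and \eqref{SJ}, $T$ is bounded on $X$. By Lemma \ref{cont} it preserves
$X_c$. Since $K\mu=\nu\mu$ and $P\mu=1$, we have $T\mu=\mu$. In this section we invert $I-T$.

\begin{proposition}\label{linear}
There is a bounded linear operator $R:X\to X_0$ with the following properties.
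\begin{enumerate}
\item[(i)] $R(I-T)f=f$ for all $f\in X_0$.
\item[(ii)] $(I-T)Rh=h$ whenever $h=Sg+Jr$ with $|g|\lesssim\nu W$, $|r|\lesssim W$ and
\begin{equation}\label{compatible}
\iint_{\Omega\times\R^3}g\,dx\,dv+\int_{\gamma_-}r\,d\gamma=0 .
\end{equation}
\item[(iii)] $RX_c\subset X_c$.
\end{enumerate}
\end{proposition}

The main step is the following lemma.

\begin{lemma}\label{three}
If $\|f_j\|$ is bounded and $f_j\to0$ $m$-a.e., then $\|T^3f_j\|\to0$. In particular
$T^3f=0$ everywhere if $f=0$ $m$-a.e.
\end{lemma}

\begin{proof}
Let $\|f\|\le1$ and $\eps>0$. We claim that
\begin{align}
\rho[\Tc f](x)&\lesssim\eps+C_\eps\|\rho[f]\|_{L^1(\Omega)},&&x\in\Ob,\label{e1}\\
|P\Tw f(x)|&\lesssim\eta(\eps)+C_\eps\|\rho[f]\|_{L^1(\partial\Omega)},
 &&x\in\partial\Omega,\label{e2}\\
\rho[\Tw f](x)&\lesssim\int_{\eps|v|\ge\operatorname{dist}(x,\partial\Omega)}\jv\mu\,dv
 +C_\eps\|\rho[f]\|_{L^1(\partial\Omega)},&&x\in\Omega.\label{e3}
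\end{align}
In each line the flights of duration less than $\eps$ are bounded by the first term on the
right. For the longer flights apply Lemma \ref{flight} to
\begin{equation}\label{phi}
\phi(s,y)=\mathbf 1_{\{s\ge\eps\}}\,e^{-\nu_0s}\rho[f](y),
\end{equation}
using \eqref{Keps} and \eqref{bulk} in the first line and \eqref{wall} in the other two.
This proves the claim.

By dominated convergence, $\rho[f_j]\to0$ in $L^1(\Omega)$ and in $L^1(\partial\Omega)$. We
now apply $T$ three times. In each use of an estimate we let $j\to\infty$ and then
$\eps\to0$.

\emph{First application.} By \eqref{e1}, \eqref{e2} and \eqref{short}, $PTf_j\to0$ uniformly
on $\partial\Omega$. By \eqref{e1} and \eqref{e3}, $\rho[Tf_j]\to0$ at each point of
$\Omega$, hence in $L^1(\Omega)$.

\emph{Second application.} We have $\rho[T^2f_j]\le\rho[\Tc Tf_j]+C\sup|PTf_j|$. By
\eqref{e1}, this tends to $0$ uniformly on $\Ob$.

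\emph{Third application.} Now $PT^2f_j\to0$ uniformly, and $\|KT^2f_j\|\to0$ by
\eqref{Keps}. So $\|T^3f_j\|\to0$ by \eqref{SJ}.
\end{proof}

\begin{lemma}\label{compact}
$T^6$ is compact on $X$.
\end{lemma}

\begin{proof}
Fix $(x,v)$. By Lemma \ref{three}, the bounded linear functional
$\psi\mapsto T^3(W\psi)(x,v)$ on bounded Borel functions is given by a countably additive
measure which vanishes on $m$-null sets. By the Radon--Nikodym theorem it is integration
against a function in $L^1(m)$.

Let $f_j$ be bounded in $X$. Along a subsequence, $f_j/W$ converges weak-$*$ in
$L^\infty(m)$. Hence $T^3f_j$ converges at every point to some $g\in X$. Lemma \ref{three},
applied to $T^3f_j-g$, gives $\|T^6f_j-T^3g\|\to0$.
\end{proof}

\begin{lemma}\label{kernel}
If $f\in X$ and $f=Tf$, then $f$ is a constant multiple of $\mu$.
\end{lemma}

\begin{proof}
We have $v\cdot\nabla_xf=-Lf$ along chords and $f=\mu Pf$ on $\gamma_-$. Formula
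\eqref{green} for $u=f^2/\mu$ gives
\begin{equation}\label{dissipation}
D(f):=2\iint\frac{fLf}\mu\,dx\,dv+\int_{\gamma_+}\frac{(f-\mu Pf)^2}\mu\,d\gamma=0 .
\end{equation}
By \eqref{H}, $Lf=0$ a.e., so $f$ is constant on almost every chord, and
\[
a(x)+b(x)\cdot v+c(x)|v|^2=\frac{f(x,v)}{\mu(v)}=Pf(\xb(x,v))\qquad
\text{for a.e. }(x,v).
\]
The right side is bounded. A bounded polynomial is constant, so $b=c=0$. Then
$\bar v\cdot\nabla_xa=0$ in distributions for a.e.\ $v$, and $a$ is constant because
$\Omega$ is connected. Thus $f=a\mu$ on almost every closed chord, hence $m$-a.e. By Lemma
\ref{three}, $f-a\mu=T^3(f-a\mu)=0$ everywhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
For $0\le s\le1$ the operator $I-sT$ is a commuting factor of $I-s^6T^6$. By Lemma
\ref{compact} it is invertible modulo compact operators, hence Fredholm. The index does not
depend on $s$, so it is $0$. By Lemma \ref{kernel}, $I-T$ therefore maps $X_0$ bijectively
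onto its range, which has codimension one.

If $(I-T)f=Sg+Jr$, then \eqref{green} with $u=f$ yields \eqref{compatible}, because
$\int Lf\,dv=0$ and $\int_{\gamma_+}f\,d\gamma=\int_{\gamma_-}\mu Pf\,d\gamma$. In
particular $S\mu$ is not in the range. So
\[
X_0\times\R\ni(f,c)\longmapsto(I-T)f+c\,S\mu\in X
\]
is a bounded bijection. Let $R$ be the first component of its bounded inverse. Then (i) is
clear. For $h$ as in (ii) we have $(I-T)Rh=S(g-c\mu)+Jr$. So \eqref{compatible} holds both
for $g$ and for $g-c\mu$, and $c=0$. Finally, $X_c$ is closed, invariant under $T$, and
contains $\mu$ and $S\mu$. The same argument therefore applies in $X_c$ and gives (iii).
\end{proof}

\section{Well-posedness, Non-Negativity and Continuity}

The function $F=\mu+f$ solves \eqref{boltzmann}, \eqref{diffuse} when
\begin{equation}\label{mild}
f=Tf+N(f),\qquad N(f)=SQ(f,f)+J\big[(\mu_\theta-\mu)(1+Pf)\big].
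\end{equation}
Since $\zeta<\frac14$, the mean value theorem gives $|\mu_\theta-\mu|\lesssim\delta W$ for
small $\delta$. By \eqref{bounds} and \eqref{SJ},
\begin{equation}\label{lipschitz}
\|N(0)\|\lesssim\delta,\qquad
\|N(f)-N(g)\|\lesssim(\delta+\|f\|+\|g\|)\,\|f-g\| .
\end{equation}
The sources in $N(f)$ satisfy \eqref{compatible}, because $\int Q(f,f)\,dv=0$ and
$\mu_\theta$ and $\mu$ have the same flux.

\begin{proof}[Proof of Theorem \ref{main1}]
\emph{Existence and continuity.} Take $(\beta,\zeta)=(4,\zeta_0)$. By \eqref{lipschitz}, for
small $\delta$ the map $f\mapsto RN(f)$ is a contraction of a ball of radius $C\delta$ in
$X_0$. By Proposition \ref{linear}(ii) its fixed point $f_s$ solves \eqref{mild}. Put
$F_s=\mu+f_s$. The bounds in (a) follow, since
$\|\cdot\|_{\beta,\zeta}\lesssim\|\cdot\|_{4,\zeta_0}$ for every $\beta$ when
$\zeta<\zeta_0$. If $\vartheta$ is continuous, $RN$ preserves $X_c$ by Lemma \ref{cont} and
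Proposition \ref{linear}(iii). So $f_s\in X_c$. Together with Lemma \ref{exit} this
proves (c).

\medskip
\emph{Uniqueness.} Take $(\beta,\zeta)=(4,0)$. Let $G=\mu+g$, $u=f_s-g\in X_0$ and
$h=N(f_s)-N(g)$. Then $(I-T)u=h$, so $\|u\|=\|Rh\|\lesssim(\delta+\eps_0)\|u\|$. Hence $u=0$
if $\delta$ and $\eps_0$ are small.

The same holds, with $u=0$ $m$-a.e., if $g$ solves \eqref{mild} only $m$-a.e. Indeed, set
$g=f_s$ on a suitable null set, so that $\|u\|$ equals the essential supremum of $|u|/W$.
The function $\tilde u=T^3u+(I+T+T^2)h$ equals $u$ a.e., and by Lemma \ref{three},
$(I-T)\tilde u=h+T^3(u-Tu-h)=h$ everywhere. So again $\|u\|\le\|\tilde u\|=\|Rh\|$.

\medskip
\emph{Non-negativity.} Write $F=F_s$. For small $\delta$ we have $\frac12\le PF\le2$ and
$\frac12\nu\le\nu[F]\le2\nu$. Along each backward ray, $F$ solves the ordinary differential
equation $v\cdot\nabla_xF+\nu[F]F=Q_+(F,F)$. Hence, for $0\le\tau\le\tb$,
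\begin{equation}\label{duhamel}
F(x,v)=e^{-\Lambda(\tau)}\,b+\int_0^\tau e^{-\Lambda(s)}Q_+(F,F)(x-s\bar v,v)\,ds,\qquad
\Lambda(s)=\int_0^s\nu[F](x-s'\bar v,v)\,ds' .
\end{equation}
Here $b=F(x-\tau\bar v,v)$ if $\tau<\tb$, and $b=(\mu_\theta PF)(\xb,v)>0$ if
$\tau=\tb<\infty$. The first term is absent if $\tau=\infty$.

Let $F^-=\max(-F,0)$. By \eqref{tail},
\[
Q_+(F,F)\ge-Q_+(F^-,|F|)-Q_+(|F|,F^-)\ge-C\jv^{-1}W\,\|F^-\| .
\]
So \eqref{duhamel} with $\tau=\tb$ gives
\[
F^-\le C_1\jv^{-1}W\,\|F^-\|,
\]
with $C_1$ independent of $\delta$. On the bounded set $\jv\le2C_1$ we have
$F\ge\mu-C\delta W>0$ for small $\delta$. Therefore $\|F^-\|\le\frac12\|F^-\|$, and $F\ge0$.

\medskip
\emph{Discontinuity.} Let $\Omega$ be non-convex. The set
$U=\{(p,q)\in\Omega^2:[p,q]\subset\Omega\}$ is open, non-empty and different from the
connected set $\Omega^2$. So it has a boundary point $(p,q)\in\Omega^2$. The segment
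$[p,q]$ lies in $\Ob$ and meets $\partial\Omega$. Let $x_0$ be the point of contact closest
to $q$, and set
\[
e=\frac{q-p}{|q-p|},\qquad \vartheta(x)=\frac{e\cdot(p-x)}{\operatorname{diam}\Omega}.
\]
Then $\theta(x_0)<1$, while $\theta>1$ at boundary points of the form $p-se$ with $s>0$.
Let $v=(Ve,0)$, with $V\ge1$ to be chosen, and put
$\tau_0=|q-x_0|/V=\tb(q,v)$ and $\tau_1=|q-p|/V>\tau_0$.

There are sequences $(q_j,v_j)\to(q,v)$ of each of the following two kinds.
\begin{enumerate}
\item[(A)] Rays which hit the wall near $x_0$: $q_j-\tau_0\bar v_j\notin\Ob$. To obtain
them, aim from $q$ at exterior points tending to $x_0$. By lower semicontinuity,
$\tb(q_j,v_j)\to\tau_0$.
\item[(B)] Rays which pass by $x_0$: $\tb(q_j,v_j)>\tau_1$. To obtain them, take
$(p_j,q_j)\in U$ tending to $(p,q)$ and $\bar v_j=(q_j-p_j)/\tau_1$. Their exit points
accumulate only at points $p-se$ with $s>0$, so $\theta(\xb)\ge1$ for large $j$.
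\end{enumerate}
Both conditions are open, so the sequences can be chosen outside any given null set.

Apply \eqref{duhamel} at $(q_j,v_j)$, with $\tau=\tb(q_j,v_j)$ in case (A) and $\tau=\tau_0$
in case (B). By (c) and Lemma \ref{cont}(i), $\nu[F]$ and $Q_+(F,F)$ are continuous
everywhere. So the integral has the same limit in both cases, and the factor
$e^{-\Lambda(\tau)}$ has the same positive limit. It remains to compare the values $b_j$. In
case (A),
\[
\limsup b_j\le2\mu_{\theta(x_0)}(v).
\]
In case (B), apply \eqref{duhamel} to $b_j=F(q_j-\tau_0\bar v_j,v_j)$ all the way back to
the wall, and drop the gain term, which is non-negative. The exponent is at most
$2\nu(v_j)\operatorname{diam}\Omega/|\bar v_j|\lesssim1$, and $\mu_\theta\ge\mu/4$ when
$1\le\theta\le2$. So
\[
\liminf b_j\ge c\,\mu(v),
\]
with $c>0$ independent of $V$. Since $\theta(x_0)<1$, we have
$c\mu(v)>2\mu_{\theta(x_0)}(v)$ for large $V$. Then $F(q_j,v_j)$ cannot tend to a common
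limit along the two sequences. This proves (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For complex $\delta$ in a small disc, $\delta\mapsto\mu_{1+\delta\vartheta}/W$ is holomorphic
with values in the bounded functions on $\gamma$, and \eqref{lipschitz} holds with
$|\delta|$. The iterates of $RN$ starting from $0$ are holomorphic in $\delta$ and converge
uniformly in the complexification of $X$. So $f_s$ is holomorphic, and Cauchy's estimates
bound its Taylor coefficients. Differentiating $f_s=RN(f_s)$ at $\delta=0$ gives
$f_1=RJr_1$ with $r_1=\vartheta\,(\frac{|v|^2}2-2)\mu$. Since $r_1$ has zero flux,
Proposition \ref{linear}(ii) shows that
\begin{equation}\label{f1}
v\cdot\nabla_xf_1+Lf_1=0,\qquad f_1|_{\gamma_-}=\mu Pf_1+r_1,\qquad\iint f_1\,dx\,dv=0 .
\end{equation}
This completes the proof.
\end{proof}

\section{$L^\infty$ Stability}

For functions that also depend on $t$ we set
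\[
Sg=\int_0^{\tb}e^{-\nu s}g(t-s,x-s\bar v,v)\,ds,\qquad Jr=e^{-\nu\tb}r(t-\tb,\xb,v),
\]
and define $T$ and $N$ by the same formulas as before. These operators commute with time
translations, involve only earlier times, and agree with the previous ones on functions
independent of $t$. Let $\mathcal X$ be the space of Borel functions on
$(-\infty,0]\times\Ob\times\R^3$ with $\|u\|_{\mathcal X}=\sup_{t\le0}\|u(t)\|<\infty$. Let
$\mathcal X_0$ be the subspace where $u(t)\in X_0$ for all $t$. Stability will follow from
one linear estimate.

\begin{proposition}\label{decay}
There is $\lambda\in(0,\nu_0/4]$ such that, for all $u\in\mathcal X_0$,
\[
\sup_{t\le0}e^{\lambda t}\|u(t)\|\lesssim\sup_{t\le0}e^{\lambda t}\|(u-Tu)(t)\| .
\]
By translation, the same holds on every half-line $t\le t_0$, with the same constant.
\end{proposition}

\begin{proof}
\emph{Step 1. If $u_j$ is bounded in $\mathcal X$, a subsequence of $T^6u_j(t)$ converges in
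$X$, locally uniformly in $t$.}

In \eqref{phi} replace $\rho[f](y)$ by $\rho[u(t-s)](y)$. This gives \eqref{e1}--\eqref{e3}
at time $t$ for $\|u\|_{\mathcal X}\le1$, with each $\|\rho[f]\|_{L^1}$ replaced by
$\int_0^\infty e^{-\nu_0s}\|\rho[u(t-s)]\|_{L^1}ds$. For a bounded sequence tending to $0$
$dt\,dm$-a.e., these integrals tend to $0$ locally uniformly in $t$. Because of the
exponential factors, $S$ and $J$ preserve bounded convergence that is locally uniform in
$t$. The three applications of $T$ in Lemma \ref{three} therefore give $\|T^3u_j(t)\|\to0$
locally uniformly for such a sequence. The proof of Lemma \ref{compact}, with $dt\,dm$ in
place of $m$, now gives the claim.

\medskip
\emph{Step 2. If $u\in\mathcal X_0$ and $u=Tu$, then $u=0$.}

This is LaSalle's invariance argument. Let $E(t)=\iint u(t)^2\mu^{-1}dx\,dv$. Integration
along characteristics gives $E(t_2)-E(t_1)=-\int_{t_1}^{t_2}D(u(t))\,dt$, with $D\ge0$ as in
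\eqref{dissipation}. So $E$ is bounded and non-increasing.

Suppose first that $E$ is constant. As in Lemma \ref{kernel}, $u/\mu$ is then a.e.\ a
polynomial in $v$ and equal to the bounded function $Pu(t-\tb,\xb)$. So $u=a(t,x)\mu$ with
$(\partial_t+\bar v\cdot\nabla_x)a=0$ for a.e.\ $v$. Thus $a$ is constant, and $a=0$ because
the mass is zero. Hence $u=0$ $dt\,dm$-a.e., and $u=T^3u=0$.

In general, by Step 1, a subsequence of the translates $u(\cdot-j)=T^6u(\cdot-j)$ converges
locally uniformly to some $\tilde u=T\tilde u\in\mathcal X_0$. Its energy is the constant
$E(-\infty)$, so $E(-\infty)=0$ by the first case. Then $E\equiv0$, and $u=0$ by the first
case again.

\medskip
\emph{Step 3. The estimate.}

Suppose it fails for $\lambda=0$. After normalizing and translating in time, we find
$u_j\in\mathcal X_0$ with $\|u_j\|_{\mathcal X}\le1$, $\|u_j(0)\|\ge\frac12$ and
$\|u_j-Tu_j\|_{\mathcal X}\to0$. Then $\|u_j-T^6u_j\|_{\mathcal X}\to0$. By Step 1, a
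subsequence converges locally uniformly to some $u=Tu\in\mathcal X_0$ with
$\|u(0)\|\ge\frac12$. This contradicts Step 2.

The operator $T^{(\lambda)}=e^{\lambda t}Te^{-\lambda t}$ is obtained from $T$ by replacing
$\nu$ with $\nu-\lambda$ in the exponentials. For $0\le\lambda\le\nu_0/4$ we have
$e^{-\nu s}(e^{\lambda s}-1)\lesssim\lambda e^{-\nu_0s/2}$, so $T^{(\lambda)}-T$ has norm
$O(\lambda)$ on $\mathcal X$. Apply the case $\lambda=0$ to $e^{\lambda t}u$, and absorb the
error by taking $\lambda$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $u_0=F_0-F_s$, and extend $u=F-F_s$ by zero to $t<0$. The integrated form of the
problem is
\begin{equation}\label{dmild}
u=Tu+\mathcal N(u)+h_0,\qquad\mathcal N(u)=N(f_s+u)-N(f_s),\qquad
h_0=\mathbf 1_{\{0\le t<\tb\}}e^{-\nu t}u_0(x-t\bar v,v).
\end{equation}
All perturbations below vanish for $t<0$.

\medskip
\emph{Linear solvability.} In the norm $\sup_te^{-kt}\|u(t)\|$, with $k\ge1$, the operators
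$\Tc$, $\Tw$ and $\Tw^2$ have norms $O(1/k)$, $O(1)$ and $O(\eta(\eps)+e^{-k\eps})$. The
last bound comes from splitting $P\Tw u$ at $\tb=\eps$. So $T^2$ is a contraction for small
$\eps$ and large $k$. For bounded $h$, the iteration $u\mapsto Tu+h$ therefore converges,
locally uniformly in $t$, to a solution of $u=Tu+h$.

\medskip
\emph{Existence, decay and uniqueness.} Let $\|u\|_Y=\sup_te^{\lambda t}\|u(t)\|$. Then
$\|h_0\|_Y\le\|u_0\|$ and, as in \eqref{lipschitz},
\[
\|\mathcal N(w)-\mathcal N(w')\|_Y\lesssim
\big(\delta+\sup_t\|w(t)\|+\sup_t\|w'(t)\|\big)\,\|w-w'\|_Y .
\]
Given $w$ with $\|w\|_Y<\infty$, let $u=\Psi(w)$ solve $u=Tu+\mathcal N(w)+h_0$. The
collision terms and the wall conserve mass, so $\iint u(t)=\iint u_0=0$ for $t\ge0$.
Proposition \ref{decay} gives
\[
\|\Psi(0)\|_Y\lesssim\|u_0\|,\qquad
\|\Psi(w)-\Psi(w')\|_Y\lesssim\|\mathcal N(w)-\mathcal N(w')\|_Y .
\]
For small $\delta$ and $\eps_1$, $\Psi$ is thus a contraction of the ball
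$\|w\|_Y\le C\|u_0\|$. Its fixed point solves \eqref{dmild} and decays as stated. The same
estimates on the half-lines $t\le t_0$ show that two solutions with $\sup_t\|u(t)\|$ small
coincide.

\medskip
\emph{Non-negativity.} Formula \eqref{duhamel} holds along $(t-s,x-s\bar v)$ with
$\tau=\min(t,\tb)$. The value $b$ is then a value of $F_0$ or of $\mu_\theta PF$, so
$b\ge0$. Since $\sup_t\|F(t)-\mu\|\lesssim\delta+\eps_1$, the argument of Section 4 gives
$\sup_t\|F^-(t)\|\le\frac12\sup_t\|F^-(t)\|$.

\medskip
\emph{Continuity.} Under the additional hypotheses, $\DD=\gamma_0$, and $u_0$ is continuous
off $\gamma_0$ with $u_0=\mu_\theta Pu_0$ on $\gamma_-$. Let $\mathcal C$ be the set of $u$,
with $\|u(t)\|$ locally bounded, which off $\gamma_0$ are continuous for $t\ge0$ and equal
$u_0$ at $t=0$. If $u,w\in\mathcal C$, then $Tu+\mathcal N(w)+h_0\in\mathcal C$. Indeed, by
the proof of Lemma \ref{cont}, the terms containing $S$ are continuous off $\gamma_0$ and
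vanish at $t=0$. The other terms add up to
\[
e^{-\nu t}u_0(x-t\bar v,v)\ \text{ if }t<\tb,\qquad
e^{-\nu\tb}\big[\mu Pu+(\mu_\theta-\mu)Pw\big](t-\tb,\xb,v)\ \text{ if }t\ge\tb,
\]
and the two expressions agree at $t=\tb$. The set $\mathcal C$ is closed under convergence
in $X$ that is locally uniform in $t$. Both iterations above may be started at
$\mathbf 1_{\{t\ge0\}}e^{-\lambda t}u_0\in\mathcal C$, so the solution belongs to
$\mathcal C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} L. Arkeryd, A. Nouri, On a Taylor--Couette type bifurcation for the stationary
nonlinear Boltzmann equation, \emph{J. Stat. Phys.} 124 (2006).

\bibitem{CIP} C. Cercignani, R. Illner, M. Pulvirenti, \emph{The Mathematical Theory of
Dilute Gases}, Springer, 1994.

\bibitem{CP} C. Cercignani, A. Palczewski, Existence and uniqueness for nonlinear boundary
value problems in kinetic theory, \emph{J. Stat. Phys.} 46 (1987).

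\bibitem{CZ} Z. Chang, M. Zhong, Non-isothermal plane Couette flow for the Boltzmann
equation in three dimensions, arXiv:2611.08159.

\bibitem{CHK} I-K. Chen, C.-H. Hsia, D. Kawagoe, On the existence and regularity of weakly
nonlinear stationary Boltzmann equations: a Fredholm alternative approach, arXiv:2501.02419.

\bibitem{DHWZ} R. Duan, F. Huang, Y. Wang, Z. Zhang, Effects of soft interaction and
non-isothermal boundary upon long-time dynamics of rarefied gas, \emph{Arch. Ration. Mech.
Anal.} 234 (2019).

\bibitem{DP} N. Dunford, B. J. Pettis, Linear operations on summable functions,
\emph{Trans. Amer. Math. Soc.} 47 (1940).

\bibitem{EGKM} R. Esposito, Y. Guo, C. Kim, R. Marra, Non-isothermal boundary in the
Boltzmann theory and Fourier law, \emph{Comm. Math. Phys.} 323 (2013). Statements are quoted
from the arXiv version, first posted in November 2011.

\bibitem{Gui} J.-P. Guiraud, Probl\`eme aux limites int\'erieur pour l'\'equation de
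Boltzmann en r\'egime stationnaire, faiblement non lin\'eaire, \emph{J. M\'ecanique} 11
(1972).

\bibitem{Guo} Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains,
\emph{Arch. Ration. Mech. Anal.} 197 (2010).

\bibitem{Kim} C. Kim, Formation and propagation of discontinuity for Boltzmann equation in
non-convex domains, \emph{Comm. Math. Phys.} 308 (2011).

\bibitem{LMR} B. Lods, M. Mokhtar-Kharroubi, R. Rudnicki, Invariant density and time
asymptotics for collisionless kinetic equations with partly diffuse boundary operators,
arXiv:1812.05397.

\bibitem{LZ} X. Lu, Y. Zhang, On nonnegativity of solutions of the Boltzmann equation,
\emph{Transport Theory Statist. Phys.} 30 (2001).

\bibitem{Med} R. Medina, The Boltzmann equation with non-isothermal Maxwell boundary
conditions, arXiv:2604.13572.

\bibitem{Vi} I. Vidav, Spectra of perturbed semigroups with applications to transport
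theory, \emph{J. Math. Anal. Appl.} 30 (1970).

\end{thebibliography}

\end{document}
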